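\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\cHyp}{\overline{\mathcal{H}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\title[$p$-K\"ahler manifolds with prescribed fundamental group]{$p$-K\"ahler manifolds with prescribed\\ fundamental group}
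\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-K\"ahler structures, fundamental groups, Kleinian groups, torus bundles}
\subjclass[2020]{Primary: 53C55; Secondary: 32J18, 32Q55, 20F55}

\begin{document}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a compact complex manifold, of any given dimension $n\ge7$, which is $p$-K\"ahler for all $p>n/2+1$, and for all $p>n/2$ if $n\equiv0,3\pmod 4$. This extends to intermediate degrees a theorem of Taubes, which covers the balanced case $p=n-1$. In the remaining degrees our manifolds are not even $p$-pluriclosed. In the opposite direction, we show that a principal torus bundle over a flag manifold which is $p$-K\"ahler for some $p\le n/2$ is K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold of dimension $n$ is \emph{$p$-K\"ahler} if it carries a closed real $(p,p)$-form which is positive on every complex tangent $p$-plane \cite{AA}. The two extreme cases behave very differently. For $p=1$ the manifold is K\"ahler and, if it is compact, its fundamental group is subject to strong restrictions \cite{ABCKT}. For $p=n-1\ge2$ it is balanced, and there are no restrictions at all. Indeed, Taubes \cite{Taubes} realized every finitely presented group as the fundamental group of a compact twistor threefold, and twistor spaces are balanced \cite{Mich,Gau}. It is natural to ask which of these two behaviors occurs in the intermediate degrees $2\le p\le n-2$.

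The main difficulty is a shortage of examples. The classical ones are holomorphically parallelizable manifolds and modifications of K\"ahler manifolds \cite{AB91,AB92}. Much of the later work has produced obstructions, on nilmanifolds \cite{ST,FM} and on almost abelian solvmanifolds, where a $p$-K\"ahler structure with $p\le n-2$ forces the existence of a K\"ahler metric \cite{MM}. Fino, Grantcharov and Mainenti \cite{FGM} recently obtained obstructions on quasi-regular fibrations and on reductive Lie groups, together with new examples in the balanced case. Taking products with the threefolds of Taubes does not help: if the product of a compact threefold with a projective manifold is $p$-K\"ahler for some $p\le n-2$, then the threefold is K\"ahler.

In this paper we answer the question in essentially the whole upper half of the range of degrees. Our main result (Theorem \ref{main}) is that \emph{for every finitely presented group $G$ and every $n\ge7$ there is a compact complex $n$-fold with fundamental group $G$ which is $p$-K\"ahler for all $p>n/2+1$, and for all $p>n/2$ when $n\equiv 0,3\pmod4$.} The closed forms are positive in the strongest of the usual senses, and we determine exactly in which degrees they exist. In particular, for $n\ge7$ an $(n-2)$-K\"ahler structure says nothing about the fundamental group. This contrasts with astheno-K\"ahler metrics, which are defined by a condition in the same bidegree and do lead to rigidity \cite{JY}.

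The manifolds are resolutions of quotients of domains in $\PP^{2m+1}$ by discrete subgroups of $\operatorname{PSL}(2,\Hq)$. Quotients of this kind go back to Nori \cite{Nori}, Kato (see \cite{Kato}) and Seade and Verjovsky \cite{SV}, and belong to the general theory of \cite{GW}. The idea of prescribing the fundamental group by killing the torsion of a hyperbolic orbifold group, and then resolving the singularities, is due to Panov and Petrunin \cite{PP}, who used it to reprove the theorem of Taubes. Convex cocompact groups were used for a similar purpose by Kapovich \cite{Kap}. What we add is the construction of the $p$-K\"ahler structures. They are obtained by averaging over families of maps from $\PP^k$, $k\le m$, and the point is to find such families through \emph{every} point of the resolution, including the exceptional divisors.

Below the middle degree we prove a rigidity result for the Tits fibrations studied in \cite{FGM}. A principal torus bundle over a flag manifold which is $p$-K\"ahler for some $p\le n/2$ is a product, and this bound is sharp (Theorem \ref{flag}).

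The paper is organized as follows. Section \ref{s2} contains the definitions and the averaging argument. In Section \ref{s3} we construct the discrete groups, and in Section \ref{s4} the complex manifolds. The main theorem is proved in Section \ref{s5}. Section \ref{s6} deals with torus bundles over flag manifolds.

\section{\texorpdfstring{$p$-K\"ahler}{p-Kähler} structures and families of maps}\label{s2}

We first fix the terminology, following \cite{HK} and \cite[Chapter III]{Dem}. A real $(p,p)$-form on a complex vector space of dimension $n$ is \emph{weakly positive} if its restriction to every complex $p$-plane is non-negative, and \emph{transverse} if all these restrictions are positive. It is \emph{strongly positive} if it is a sum of forms $i\eta_1\wedge\bar\eta_1\wedge\dots\wedge i\eta_p\wedge\bar\eta_p$, with $\eta_j$ of type $(1,0)$. Strongly positive forms span the real $(p,p)$-forms, and their cone is dual to the cone of weakly positive $(n-p,n-p)$-forms.

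We call $\Theta$ \emph{strictly strongly positive} if it lies in the interior of the strongly positive cone, that is, if $\Theta\wedge\beta>0$ for every weakly positive $(n-p,n-p)$-form $\beta\ne0$. Equivalently, given a Hermitian form $\omega>0$, the form $\Theta-c\,\omega^p$ is strongly positive for some $c>0$. Such a form is transverse.

\begin{definition}[\cite{AA,Ales}]
A complex manifold is \emph{$p$-K\"ahler} if it carries a transverse $(p,p)$-form $\Omega$ with $d\Omega=0$. It is \emph{$p$-pluriclosed} if it carries one with $\partial\bar\partial\Omega=0$.
\end{definition}

Our forms will come from the following families.

\begin{definition}
A \emph{free $k$-family} in a complex manifold $X$ is a holomorphic map $F\colon S\times\PP^k\to X$, where $S$ is a complex manifold, with the following property. For every $z\in\PP^k$, the map sending $s\in S$ to the $1$-jet at $z$ of $F_s=F(s,\cdot)$ is a submersion to the manifold of $1$-jets at $z$ of holomorphic maps with values in $X$.
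\end{definition}

The next lemma is a version of Crofton's formula, which writes a power of the Fubini--Study form as an average of linear subspaces.

\begin{lemma}\label{average}
Let $X$ be a compact complex manifold of dimension $n$, and let $1\le k\le n-1$. If every point of $X$ lies in the image of a free $k$-family, then $X$ carries a closed, strictly strongly positive $(n-k,n-k)$-form.
\end{lemma}

\begin{proof}
Fix $x\in X$ and write $x=F(s_0,z_0)$, with $F$ a free $k$-family. Let $\nu$ be a smooth, non-negative, compactly supported form of top degree on $S$, positive at $s_0$. The map $F$ is a holomorphic submersion, and $\pr_S^*\nu$ is closed and has compact support. Integration along the fibers therefore gives a smooth closed real form
\[
\Theta=F_*(\pr_S^*\nu)
\]
on $X$, of bidegree $(n-k,n-k)$. If $\beta$ is a weakly positive $(k,k)$-form on $T_yX$, then $\Theta_y\wedge\beta$ is the integral along $F^{-1}(y)$ of $\pr_S^*\nu\wedge F^*\beta$. Since $\nu$ has top degree, the integrand at $(s,z)$ equals
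\[
\nu_s\wedge(d_zF_s)^*\beta\ge0 .
\]
Hence $\Theta$ is strongly positive everywhere.

Suppose that $y=x$ and $\Theta_x\wedge\beta=0$. Then $(d_{z_0}F_s)^*\beta=0$ for all $s$ near $s_0$ with $F_s(z_0)=x$. As $F$ is free, these differentials fill a non-empty open subset of $\Hom_\C(T_{z_0}\PP^k,T_xX)$. The real polynomial $u\mapsto u^*\beta$ thus vanishes identically, and $\beta=0$. So $\Theta$ is strictly strongly positive at $x$, hence near $x$. By compactness, a finite sum of such forms has the required property.
\end{proof}

To pass from one dimension to another we will use products.

\begin{lemma}\label{product}
Let $X$ be a compact complex manifold of dimension $2m+1$, $m\ge1$. Suppose that $X$ carries closed, strictly strongly positive $(a,a)$-forms $\Theta_a$ for $m+1\le a\le 2m+1$. Then $X\times\PP^e$ carries such forms in bidegree $(p,p)$ for $m+1+e\le p\le 2m+1+e$. If moreover $X$ is not $a$-pluriclosed for any $1\le a\le m$, then $X\times\PP^e$ is not $p$-pluriclosed for any $1\le p\le m+e$.
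\end{lemma}

\begin{proof}
Let $\omega$ be a Hermitian metric on $X$. For $p\ge m+1+e$, consider the sum of the forms $\Theta_a\wedge\omega_{FS}^{b}$ over all $a+b=p$ with $a\le 2m+1$ and $0\le b\le e$. It is closed, and it dominates a positive multiple of $(\omega+\omega_{FS})^p$ in the strongly positive sense.

For $p\le m+e$, put $b=\max(0,p-m)$. Restricting a $p$-pluriclosed form to $X\times\PP^b$ and integrating along $\PP^b$ would give a $(p-b)$-pluriclosed form on $X$, with $1\le p-b\le m$.
\end{proof}

\section{Convex cocompact groups}\label{s3}

Let $\Hyp$ be the real hyperbolic space of dimension $5$, and let $\cHyp=\Hyp\cup S^4$. A discrete group of isometries with limit set $\Lambda\subset S^4$ acts properly discontinuously on $\cHyp\setminus\Lambda$. It is \emph{convex cocompact} if the quotient is compact. This holds if and only if the group is finitely generated and its orbit maps to $\Hyp$ are quasi-isometric embeddings, see \cite{Bow,Bou}.

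\begin{proposition}\label{group}
Let $G$ be a finitely presented group. There is an infinite, convex cocompact group $\Gamma$ of orientation-preserving isometries of $\Hyp$, with limit set $\Lambda$, such that:
\begin{enumerate}[(a)]
\item every finite subgroup of $\Gamma$ has order at most $2$, and no involution in $\Gamma$ fixes a point of $\Lambda$;
\item $\Lambda$ is contained in a round sphere $S^3\subset S^4$, and contains no round $2$-sphere;
\item $\Gamma/\Gamma_0\cong G$, where $\Gamma_0$ is the normal subgroup generated by the involutions.
\end{enumerate}
\end{proposition}

Groups of this type were obtained by Kapovich \cite{Kap}, building on \cite{PP}. We give a direct construction, in order to verify exactly these properties. The retraction in Step 3 is modelled on the canonical retraction of Haglund and Wise \cite{HW}.

\begin{proof}
\emph{Step 1: a configuration of balls.} Take a finite connected simplicial complex of dimension $2$ with fundamental group $G$, and cut each triangle into three squares, using the barycenters of all simplices as vertices. We get a square complex $K$ with $\pi_1(K)\cong G$, whose $1$-skeleton is a simple bipartite graph. Let $K^0$ be its set of vertices.

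For an edge $e$ of $K$, let $\tau_e$ be the permutation of $K^0$ which exchanges the two ends of $e$. For a square $\sigma$ with consecutive sides $e_1,e_2,e_3,e_4$, put $\alpha_\sigma=\tau_{e_1}\tau_{e_3}$ and $\beta_\sigma=\tau_{e_2}\tau_{e_4}$. These two involutions commute.

Let $\Delta_0$ be the graph with a vertex $c_e$ for each edge $e$ and two vertices $a_\sigma,b_\sigma$ for each square $\sigma$. Its edges join $a_\sigma$ to $b_\sigma$, $c_{e_1}$ and $c_{e_3}$, and $b_\sigma$ to $c_{e_2}$ and $c_{e_4}$. Embed $\Delta_0$ in $\R^3$ with straight edges. Around each vertex place a closed ball of radius $R$, so small that these balls are disjoint and each meets only the edges at its center. For an edge of length $\ell>2R$ and an integer $N\ge3$, let $r>0$ be the solution of
\[
2\sqrt{R^2+r^2}+(N-1)\sqrt2\,r=\ell .
\]
We can then join the two balls at the ends of the edge by a chain of $N$ balls of radius $r$, centered on the edge, in such a way that consecutive boundary spheres are orthogonal. Non-consecutive balls along an edge are disjoint, because $\sqrt{a^2+b^2}+\sqrt{b^2+c^2}>a+c$ for $a,b,c>0$. Moreover $r\to0$ as $N\to\infty$. We fix $N$ so large that different chains are disjoint, and each chain meets only the two large balls at its ends.

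The balls are now indexed by the vertices of a subdivision $\Delta$ of $\Delta_0$, which has no triangles. Two of them are orthogonal if their indices are adjacent in $\Delta$, and disjoint otherwise.

We attach an involution of $K^0$ to each vertex $s$ of $\Delta$, and write it as $u\mapsto us$. To $c_e$, and to the interior vertices of the chains ending at $c_e$, we attach $\tau_e$. To $a_\sigma$, and to the interior vertices of the chain from $a_\sigma$ to $b_\sigma$, we attach $\alpha_\sigma$. To $b_\sigma$ we attach $\beta_\sigma$. Each $s$ either fixes a given $u\in K^0$ or moves it across an edge. Thus a word $s_1\cdots s_q$ determines an edge path $u,us_1,us_1s_2,\dots$ in $K$, possibly with pauses. We have the following properties.
\begin{enumerate}[(P1)]
\item If $s,t$ are adjacent, their involutions commute, and the paths determined by $st$ and $ts$ from any vertex are homotopic in $K$ with fixed ends.
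\item If $s$ moves $u$ across $e$, then $s$ is joined to $c_e$ by a path in $\Delta$ all of whose vertices move $u$ across $e$.
\item For every square $\sigma$ there are adjacent vertices carrying $\alpha_\sigma$ and $\beta_\sigma$.
\end{enumerate}
The last two are clear. In (P1) there are three cases. The two involutions may be equal, or one may be a transposition occurring in the other, and then the two paths agree up to pauses. Otherwise they are $\alpha_\sigma$ and $\beta_\sigma$, and the two paths are constant or are the two halves of $\partial\sigma$.

\smallskip
\emph{Step 2: a reflection group.} We view $\Hyp$ as the upper half-space over $\R^4\supset\R^3$. For a vertex $s$ of $\Delta$, let $B_s\subset\cHyp$ be the relatively open Euclidean half-ball with the same center and radius as the ball indexed by $s$. Put $\Pi=\cHyp\setminus\bigcup_sB_s$. By Poincar\'e's theorem \cite{Vin}, the reflections in the walls of $\Pi$ generate a discrete group
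\[
W=\langle\, s\in\Delta \mid s^2=1,\ st=ts \text{ for $s,t$ adjacent}\,\rangle
\]
with fundamental domain $\Pi\cap\Hyp$, and the stabilizer of a point of $\Pi\cap\Hyp$ is generated by the reflections in the walls through it. A finite subgroup of $W$ fixes a point of $\Hyp$. It is therefore conjugate into some $\langle s,t\rangle$, with $s,t$ adjacent.

A point of $\Pi$, finite or ideal, lies on at most two walls, and these are orthogonal. So it has a neighborhood in $\cHyp$ covered by at most four translates of $\Pi$. Hence $\Pi$ is disjoint from the limit set $\Lambda_W$. Since $\Pi$ is compact, $W\Pi$ is closed in $\cHyp\setminus\Lambda_W$. It contains $\Hyp$, so it equals $\cHyp\setminus\Lambda_W$, and $W$ is convex cocompact. If $s,t$ are adjacent, the fixed set of $st$ in $\cHyp$ is the intersection of their walls. It lies in $\Pi$, as $\Delta$ has no triangles, and so it misses $\Lambda_W$.

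All centers lie in $\R^3$, so $\Lambda_W\subset S^3=\R^3\cup\{\infty\}$. Suppose that $\Lambda_W$ contains a round $2$-sphere $Y$. After moving $Y$ by an element of $W$, we may assume that its convex hull contains a point $o\in\Pi\cap\Hyp$. In the ball model centered at $o$, the sphere $Y$ is a great sphere, and each $B_s\cap Y$ is empty or an open cap no larger than a hemisphere. These caps cover $Y$, their non-empty intersections are contractible, and no three of them meet. By the nerve theorem $Y$ is homotopy equivalent to a graph, which is absurd.

\smallskip
\emph{Step 3: the subgroup $\Gamma$.} By (P1), $W$ acts on the right on $K^0$. Fix $v\in K^0$, and let $W_v$ be its stabilizer, which has finite index. Given a word and a starting vertex, call a letter \emph{idle} if it produces a pause in the corresponding path. Let $\Gamma\subset W_v$ be the subgroup of elements represented by a word whose path from $v$ is closed and has no pauses.

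For $u\in K^0$ and a word $w$, let $\rho(u,w)\in W$ be the element obtained by deleting the idle letters. It depends only on the element of $W$ represented by $w$. Indeed, the two letters of $ss$ are both idle or both not. Also, if $s,t$ are adjacent and $u'\in K^0$, then $s$ fixes $u'$ if and only if it fixes $u't$, so that $\rho(u',st)=\rho(u',ts)$. Clearly $\rho(u,ww')=\rho(u,w)\rho(uw,w')$. It follows that $\rho(v,\cdot)\colon W_v\to\Gamma$ is a homomorphism, equal to the identity on $\Gamma$.

Thus $\Gamma$ is a retract of a finite index subgroup of $W$. It is therefore finitely generated and quasi-isometrically embedded in $W$, hence convex cocompact. It is infinite: if $s,s'$ are non-adjacent interior vertices of one chain, then $ss'$ has infinite order and a conjugate of it lies in $\Gamma$.

Since the $1$-skeleton of $K$ is bipartite, the elements of $\Gamma$ are products of an even number of reflections, and preserve the orientation. The only orientation-preserving elements of $\langle s,t\rangle$ are $1$ and $st$. As $\Lambda\subset\Lambda_W$, properties (a) and (b) follow from Step 2.

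\smallskip
\emph{Step 4: the quotient.} By (P1), taking the homotopy class of the path of a word defines a homomorphism $W_v\to\pi_1(K,v)$. Let $\theta$ be its restriction to $\Gamma$. An involution in $\Gamma$ has the form $w\,st\,w^{-1}$. Its path is conjugate to a closed path with at most two edges, which is null-homotopic. So $\theta$ factors through $\Gamma/\Gamma_0$.

To construct an inverse, let $wsw'$ be a word whose path from $v$ is closed and has no pauses. Suppose that $t$ is adjacent to $s$ and moves $vw$ across the same edge as $s$. Then $wtw'$ is a word with the same path, and
\[
(wtw')(wsw')^{-1}=w\,ts\,w^{-1}
\]
is an involution in $\Gamma$. By (P2), it follows that the class of such a word in $\Gamma/\Gamma_0$ depends only on its edge path. Every edge loop at $v$ arises from such a word, for instance in the letters $c_e$. So we obtain a multiplicative map from edge loops at $v$ onto $\Gamma/\Gamma_0$. Inserting a backtrack does not change the image, since $c_e^2=1$. Neither does inserting the boundary of a square, since by (P3) it can be spelled as $stst=1$. We get a homomorphism $\pi_1(K,v)\to\Gamma/\Gamma_0$, which is inverse to the one induced by $\theta$. This proves (c).
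\end{proof}

\section{Quotients of domains in projective space}\label{s4}

Fix $G$ and $\Gamma$ as in Proposition \ref{group}, and an odd integer $m=2j-1\ge3$.

We identify $\cHyp$ with the set of rays of non-zero, positive semidefinite, quaternionic Hermitian $2\times2$ matrices. The action $A\mapsto gAg^*$ identifies $\SL(2,\Hq)/\{\pm1\}$ with the group of orientation-preserving isometries. A boundary point $\xi=\R_{>0}\,vv^*$ corresponds to the quaternionic line $L_\xi=v\Hq\subset\Hq^2$.

Regard $V=(\Hq^2)^j$ as a complex vector space under right multiplication, so that $\PP(V)=\PP^{2m+1}$. The group $\Gamma$ acts on $\PP(V)$ by projective transformations, and the continuous map
\[
\mu\colon\PP(V)\to\cHyp,\qquad [v_1,\dots,v_j]\mapsto\R_{>0}\sum_{i}v_iv_i^*,
\]
is equivariant. For $\xi\in S^4$ we have $\mu^{-1}(\xi)=\PP(L_\xi^{\,j})\cong\PP^m$. We define
\[
D=\mu^{-1}(\cHyp\setminus\Lambda)=\PP(V)\setminus\bigcup_{\xi\in\Lambda}\PP(L_\xi^{\,j}).
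\]
Let $\Phi\subset D$ be the set of points with non-trivial stabilizer in $\Gamma$. From now on, a \emph{$k$-plane} is a linear subspace $\PP^k\subset\PP(V)$.

\begin{lemma}\label{domain}
The following hold.
\begin{enumerate}[(i)]
\item $D$ is connected and simply connected, and $\Gamma$ acts on it properly discontinuously and cocompactly.
\item $\Phi$ is a locally finite union of disjoint $m$-planes. Each involution $\gamma\in\Gamma$ contributes two of them, $\PP(V_+)$ and $\PP(V_-)$, where $V=V_+\oplus V_-$. The stabilizer of each of the two is $\{1,\gamma\}$.
\item For $1\le k\le m$, every point of $D\setminus\Phi$ lies on a $k$-plane contained in $D\setminus\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\mu\colon D\to\cHyp\setminus\Lambda$ is proper and equivariant, which gives the statement on the action. The complement of $D$ is a closed subset of $\mu^{-1}(S^3)$, which is a compact submanifold of real codimension $2m-1\ge5$. By general position, $D$ is connected and simply connected.

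(ii) Stabilizers of compact subsets of $D$ are finite, so they have order at most $2$. An involution $\gamma$ lifts to $g\in\SL(2,\Hq)$ with $g^2=\pm1$ and $g\neq\pm1$. If $g^2=1$, its eigenspaces in $\Hq^2$ are quaternionic lines. If $g^2=-1$, they are exchanged by right multiplication by a unit quaternion orthogonal to $\C$. In both cases $g$ has two eigenspaces $V_\pm\subset V$, each of dimension $m+1$. The fixed set $\PP(V_+)\sqcup\PP(V_-)$ lies in $D$, since $\mu$ maps it to the fixed set of $\gamma$ in $\cHyp$, which misses $\Lambda$. Different involutions have no common fixed point in $D$, and local finiteness follows from proper discontinuity.

(iii) Let $x=[v_1,\dots,v_j]\in D$. We first find an $m$-plane in $D$ through $x$. Let $I\subset\Hq^2$ be the complex span of the $v_i$, and let $Z=\bigcup_{\xi\in\Lambda}L_\xi$, a closed subset of $\Hq^2$. We claim that $I\not\subset Z$. If $I$ lies in a quaternionic line, this follows from $x\in D$. Otherwise $I$ contains two vectors $v,w$ which are independent over $\Hq$. The lines $(va+wb)\Hq$, with $[a:b]\in\PP^1$, form a round $2$-sphere in $S^4$, and this sphere is not contained in $\Lambda$. The claim follows.

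The set of $z\in\C^j$ with $\sum v_iz_i\notin Z$ is thus open and non-empty, and contains a basis of $\C^j$. The natural right action of $\GL(j,\C)$ on $V$ is complex linear and preserves $D$. To find the $m$-plane we may therefore assume that no $v_i$ lies in $Z$. Then $\PP(v_1\Hq\oplus\dots\oplus v_j\Hq)$ contains $x$ and lies in $D$.

In particular, some $k$-plane through $x$ lies in $D$. The nearby $k$-planes stay in a compact subset of $D$, which meets finitely many components of $\Phi$. If $x\notin\Phi$, a generic $k$-plane through $x$ misses each of these components, because $k+m<2m+1$.
\end{proof}

Let $\widehat D$ be the blow-up of $D$ along $\Phi$, and put
\[
X=\widehat D/\Gamma .
\]

\begin{proposition}\label{manifold}
The quotient $X$ is a compact connected complex manifold of dimension $2m+1$, with $\pi_1(X)\cong G$. It is the disjoint union of $(D\setminus\Phi)/\Gamma$ and finitely many divisors of the form $\PP(V_+)\times\PP(V_-)$. With a suitable labelling of $V_\pm$, each of these divisors has a neighborhood biholomorphic to a neighborhood of the zero section in the line bundle
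\begin{equation}\label{normal}
\mathcal N=\Hom(\ell_+^{\otimes2},\ell_-^{\otimes2}),
\end{equation}
where $\ell_\pm$ are the tautological line bundles of $\PP(V_\pm)$.
\end{proposition}

\begin{proof}
The action of $\Gamma$ lifts to $\widehat D$. It is properly discontinuous and cocompact, and it is free away from the exceptional divisors. Consider a component $\PP(V_+)$ of $\Phi$, fixed by $\gamma$. The blow-up of $\PP(V)\setminus\PP(V_-)$ along $\PP(V_+)$ is the total space of $\Hom(\ell_+,\ell_-)$ over $\PP(V_+)\times\PP(V_-)$, the blow-down map sending $\varphi$ to its graph. Here $\gamma$ acts by $\varphi\mapsto-\varphi$, and the quotient map is $\varphi\mapsto\varphi^{\otimes2}\in\mathcal N$. By Lemma \ref{domain}, a small $\gamma$-invariant neighborhood of the zero section is disjoint from its translates by the elements of $\Gamma\setminus\{1,\gamma\}$. This shows that $X$ is smooth and has the stated description.

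Blowing up a submanifold does not change the fundamental group, so $\widehat D$ is simply connected. By a theorem of Armstrong \cite{Arm}, if a group acts properly discontinuously on a simply connected manifold, the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements with a fixed point. In our case the non-trivial elements with a fixed point are exactly the involutions. Hence $\pi_1(X)\cong\Gamma/\Gamma_0\cong G$.
\end{proof}

\section{\texorpdfstring{$p$-K\"ahler and $p$}{p-Kähler and p}-pluriclosed structures on the quotients}\label{s5}

We keep the notation of Section \ref{s4}, and denote by $q\colon D\setminus\Phi\to X$ the natural map. It is a $\Gamma$-invariant local biholomorphism.

\begin{proposition}\label{exist}
For $m+1\le p\le 2m+1$, the manifold $X$ carries a closed, strictly strongly positive $(p,p)$-form.
\end{proposition}

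\begin{proof}
The top degree is trivial. Let $k=2m+1-p$, with $1\le k\le m$. By Lemma \ref{average}, it suffices to find a free $k$-family through each point of $X$. We use two elementary facts. In an affine chart of $\PP^k$, the $1$-jet at a given point of a homogeneous polynomial of degree $1$ or $2$ can be prescribed arbitrarily. Moreover, composition with a submersion induces a submersion on $1$-jets.

First let $S$ be the set of injective linear maps $u\colon\C^{k+1}\to V$ with $\PP(\operatorname{im}u)\subset D\setminus\Phi$. It is open in $\Hom(\C^{k+1},V)$, so $F(u,[z])=q([u(z)])$ is a free $k$-family. By Lemma \ref{domain}(iii), its image is all of $q(D\setminus\Phi)$.

Next consider one of the divisors of Proposition \ref{manifold}, and identify a neighborhood of it with an open neighborhood $O$ of the zero section of the bundle \eqref{normal}. The map
\[
\psi\colon(V_+\setminus0)\times(V_-\setminus0)\times\C\to\mathcal N,\qquad
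\psi(a,b,t)=\bigl([a],[b],\ a^{\otimes2}\mapsto t\,b^{\otimes2}\bigr),
\]
is a submersion, and it satisfies
\begin{equation}\label{weights}
\psi(\lambda^2a,\lambda b,\lambda^2t)=\psi(a,b,t),\qquad\lambda\in\C^*.
\end{equation}
Consider triples $(A,B,T)$ of homogeneous polynomial maps on $\C^{k+1}$, of degrees $2,1,2$ and with values in $V_+,V_-,\C$ respectively, such that $A$ and $B$ vanish only at the origin. By \eqref{weights}, such a triple defines a holomorphic map
\[
\PP^k\to\mathcal N,\qquad [z]\mapsto\psi\bigl(A(z),B(z),T(z)\bigr).
\]
The triples for which this map takes values in $O$ form an open subset of a vector space. By the two facts above, they parametrize a free $k$-family in $X$.

It remains to check that this family passes through any given point $([a_0],[b_0])$ of the divisor. Since $k+1\le\dim V_\pm$, we can extend $a_0$ and $b_0$ to linearly independent systems $a_0,\dots,a_k\in V_+$ and $b_0,\dots,b_k\in V_-$. The triple $A=\sum z_i^2a_i$, $B=\sum z_ib_i$, $T=0$ belongs to the family, and sends $[1:0:\dots:0]$ to the given point.
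\end{proof}

For the remaining degrees we study the volume of $p$-planes. That the volume of cycles with respect to a pluriclosed form is pluriharmonic is well known. It was used in a similar way, for rational curves in twistor spaces, by Verbitsky \cite{Ver}.

\begin{proposition}\label{nonexist}
For $1\le p\le m$, the manifold $X$ is not $p$-pluriclosed.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is a transverse $(p,p)$-form on $X$ with $\partial\bar\partial\Omega=0$. Let $\mathcal U$ be the open subset of the Grassmannian formed by the $p$-planes contained in $D$. Since $p+m<2m+1$, the planes meeting $\Phi$ form a nowhere dense analytic subset $\mathcal A\subset\mathcal U$. The function
\[
f(P)=\int_Pq^*\Omega,\qquad P\in\mathcal U\setminus\mathcal A,
\]
is positive and $\Gamma$-invariant. It is pluriharmonic, because $\partial\bar\partial$ commutes with integration along the fibers of the universal family.

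Fix a $\Gamma$-invariant Hermitian metric on $D$, with distance $d$. It is complete, by cocompactness. We claim that there are constants $c,C>0$ such that
\begin{equation}\label{growth}
f(P)\ge c\,\diam(P)-C .
\end{equation}
The components of $\Phi$ are compact, locally finite, and fall into finitely many orbits. So there are $\delta,C_0>0$ such that their open $2\delta$-neighborhoods are disjoint and have diameter less than $C_0$. A path of diameter at least $C_0$ therefore contains a point at distance at least $2\delta$ from $\Phi$. Choose $x\in P$ and a path in $P$ from $x$ to a point at distance $\diam(P)$ from $x$. We apply the last remark to subpaths which cross the shells
\[
i(C_0+2\delta)\le d(x,\cdot)\le i(C_0+2\delta)+C_0,\qquad i=0,1,2,\dots
\]
and stay inside them. This gives at least $\diam(P)/(C_0+2\delta)-1$ disjoint open balls of radius $\delta$, centered on $P$ and at distance at least $\delta$ from $\Phi$. The set $\{d(\cdot,\Phi)\ge\delta\}$ is compact modulo $\Gamma$, so there $q^*\Omega$ is at least a fixed positive multiple of the volume form on every complex tangent $p$-plane. By Lelong's inequality \cite[Chapter III]{Dem} and cocompactness, the volume of $P$ in each of the balls has a uniform positive lower bound. This proves \eqref{growth}.

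Next we show that the diameter is unbounded on some connected component $\mathcal U_0$ of $\mathcal U$. As $\Gamma$ is infinite, there is a point $\xi_0\in\Lambda$. Choose a path $\xi_t$ in $S^4$, $0\le t\le1$, with $\xi_t\notin S^3$ for $t>0$, and a continuous family of non-zero vectors $v_t\in L_{\xi_t}$. For $t>0$, the $m$-plane $\PP(L_{\xi_t}\oplus L_{\xi_1}^{\,j-1})$ lies in $D$. Inside it choose, continuously in $t$, a $p$-plane $P_t$ through $[v_t,0,\dots,0]$ and $[0,v_1,0,\dots,0]$. As $t\to0$ the first point leaves every compact subset of $D$, while the second is fixed. Thus $\diam(P_t)\to\infty$, and we let $\mathcal U_0$ be the component containing the $P_t$.

Since $f$ is bounded below, it extends across $\mathcal A$, by taking lower limits, to a plurisuperharmonic function on $\mathcal U$. The extension is lower semicontinuous and $\Gamma$-invariant, and it satisfies \eqref{growth}. Take a minimizing sequence for it in $\Gamma\mathcal U_0$, a set which is open and closed in $\mathcal U$. After applying elements of $\Gamma$, all planes of the sequence meet a fixed compact set. By \eqref{growth} they then lie in a fixed compact subset of $D$, and a subsequence converges in $\Gamma\mathcal U_0$. So $f$ attains its minimum on a translate of $\mathcal U_0$, hence on $\mathcal U_0$. By the minimum principle $f$ is constant on $\mathcal U_0$, which contradicts \eqref{growth}.
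\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a finitely presented group and let $n\ge7$. Put $\epsilon=0$ if $n\equiv0,3\pmod4$, and $\epsilon=1$ otherwise. There is a compact connected complex manifold $M$ of dimension $n$, with $\pi_1(M)\cong G$, such that for $1\le p\le n-1$ the following are equivalent:
\begin{enumerate}[(i)]
\item $p>n/2+\epsilon$;
\item $M$ carries a closed, strictly strongly positive $(p,p)$-form;
\item $M$ is $p$-K\"ahler;
\item $M$ is $p$-pluriclosed.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n=2m+1+e$, with $m\ge3$ odd and $0\le e\le3$. Then $\epsilon=0$ for $e=0,1$ and $\epsilon=1$ for $e=2,3$. In all four cases (i) is equivalent to $p\ge m+1+e$. Take $M=X\times\PP^e$, with $X$ as in Proposition \ref{manifold}, so that $\pi_1(M)\cong G$. By Propositions \ref{exist} and \ref{nonexist} and Lemma \ref{product}, (i) implies (ii) and (iv) implies (i). Clearly (ii) implies (iii), and (iii) implies (iv).
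\end{proof}

\begin{remark}
For $3\le n\le6$, the only degree $p\le n-1$ with $p>n/2+\epsilon$ is $p=n-1$. This is the balanced case, covered by \cite{Taubes}. We do not know whether every finitely presented group occurs in the one degree $n/2<p\le n/2+1$ which is left out when $n\equiv1,2\pmod 4$, or in the degrees $2\le p\le n/2$.
\end{remark}

\section{Torus bundles over flag manifolds}\label{s6}

Through the Tits fibration, a compact complex manifold which is homogeneous under a compact Lie group is a holomorphic principal torus bundle over a flag manifold \cite{Wang,Tits}. In \cite[Section 3]{FGM}, $p$-K\"ahler structures on such bundles are obstructed by means of a semipositive characteristic class. For $p\le n/2$ no assumption on the characteristic classes is needed.

\begin{theorem}\label{flag}
Let $\pi\colon M\to B$ be a holomorphic principal bundle over a flag manifold, whose fiber is a compact complex torus $T$, and let $n=\dim_\C M$. If $M$ is $p$-K\"ahler for some $1\le p\le n/2$, then $M\cong B\times T$. In particular, $M$ is K\"ahler.
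\end{theorem}

\begin{proof}
Let $r=\dim T$ and $b=\dim B$, and let $\tau\colon H^1(T,\R)\to H^2(B,\R)$ be the transgression. Since $H^2(B,\mathbb Z)$ is torsion free and $H^1(B,\mathcal O)=0$, the bundle is trivial if $\tau=0$. Assume that $\tau\ne0$, and let $\Omega$ be a $p$-K\"ahler form.

Suppose first that $p\le r$. Restricting $\Omega$ to a fiber and averaging, we get a translation-invariant transverse form $\Omega_T$. Its class is killed by the differential $d_2$ of the Serre spectral sequence, which on $H^*(T,\R)$ is the derivation extending $\tau$. Hence $\iota_z\Omega_T=0$ for every $z\in H_1(T,\R)=\operatorname{Lie}(T)$ in the image of the transpose of $\tau$. This contradicts transversality, as every $z\ne0$ lies in a complex $p$-plane.

Suppose now that $a=p-r\ge1$. The form $\Omega'=\pi_*\Omega$ is a closed transverse $(a,a)$-form on $B$. Let $\eta\ne0$ be a class in the image of $\tau$. Then $\pi^*\eta=0$, so
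\begin{equation}\label{cup}
\eta\cup[\Omega']=0 .
\end{equation}
From $2p\le b+r$ and $r\geq1$ we get $a+1\le\lceil b/2\rceil$.

Write $B$ as the quotient of a complex semisimple group by a parabolic subgroup, and let $\Sigma$ be the set of the $b$ positive roots which are not roots of its Levi factor. We identify $H^2(B,\R)$ with the space of real weights orthogonal to the roots of the Levi factor. Changing the sign of $\eta$ if necessary, we may assume that $\langle\eta,\beta^\vee\rangle\ge0$ for at least $\lceil b/2\rceil$ roots $\beta\in\Sigma$, with strict inequality for at least one.

Let $\kappa$ be an ample class and $\varepsilon$ a small generic strictly dominant weight. As $t$ decreases from $+\infty$, the weight $t\kappa-\eta+\varepsilon$ leaves the dominant chamber and crosses the walls of the roots in $\Sigma$, one at a time, and no other walls. The roots with $\langle\eta,\beta^\vee\rangle>0$ come first, followed by those with $\langle\eta,\beta^\vee\rangle=0$. Let $\beta_1,\dots,\beta_{a+1}$ be the first $a+1$ roots crossed. They are exactly the positive roots made negative by some element $w$ of the Weyl group, which is a minimal coset representative. We have $\langle\eta,\beta_i^\vee\rangle\ge0$ for all $i$. Moreover $\beta_1$ is simple and $\langle\eta,\beta_1^\vee\rangle>0$.

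The Schubert variety $Y_w\subset B$ is normal and has dimension $a+1$. By Chevalley's formula (see \cite{Che,Bri}), the line bundle of an integral weight $\lambda\in H^2(B,\mathbb Z)$ has a rational section on $Y_w$ with divisor
\[
\sum_i\langle\lambda,\beta_i^\vee\rangle\,Y_{ws_{\beta_i}},
\]
where the sum runs over those $i$ for which $Y_{ws_{\beta_i}}$ has dimension $a$. By linearity, the same expression with $\lambda=\eta$ represents $\eta\cap[Y_w]$. Its coefficients are non-negative, and $\Omega'$ has positive integral on each of its components. By \eqref{cup}, all the coefficients vanish. These are rational linear conditions, so $\eta$ is a real combination of integral weights whose line bundles are trivial on $Y_w$. But $Y_w$ contains the Schubert curve $Y_{s_{\beta_1}}$, on which $\eta$ has degree $\langle\eta,\beta_1^\vee\rangle>0$. This is a contradiction.
\end{proof}

\begin{example}
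The bound in Theorem \ref{flag} is sharp in every dimension $n\ge3$. Remove two disjoint $m$-planes from $\PP^{2m+1}$, $m\geq1$, and divide by the group generated by $[a:b]\mapsto[2a:b]$, where $a,b\in\C^{m+1}\setminus0$. The quotient is a principal elliptic bundle over $\PP^m\times\PP^m$ with first Betti number $1$, so it is not K\"ahler. For $1\le k\le m$, the linear $k$-planes which avoid the two removed planes give a free $k$-family through every point. By Lemmas \ref{average} and \ref{product}, both the quotient and its product with $\PP^1$ are $p$-K\"ahler whenever $p$ exceeds half of their dimension.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ales} L. Alessandrini, \emph{Classes of compact non-K\"ahler manifolds}, C. R. Math. Acad. Sci. Paris 349 (2011), 1089--1092.

\bibitem{AA} L. Alessandrini and M. Andreatta, \emph{Closed transverse $(p,p)$-forms on compact complex manifolds}, Compositio Math. 61 (1987), 181--200.

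\bibitem{AB91} L. Alessandrini and G. Bassanelli, \emph{Compact $p$-K\"ahler manifolds}, Geom. Dedicata 38 (1991), 199--210.

\bibitem{AB92} L. Alessandrini and G. Bassanelli, \emph{Positive $\partial\bar\partial$-closed currents and non-K\"ahler geometry}, J. Geom. Anal. 2 (1992), 291--316.

\bibitem{ABCKT} J. Amor\'os, M. Burger, K. Corlette, D. Kotschick and D. Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem{Bou} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\mathrm{CAT}(-1)$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem{Bow} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

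\bibitem{Bri} M. Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem{Che} C. Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. 56, Part 1, Amer. Math. Soc., 1994, 1--23.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{FGM} A. Fino, G. Grantcharov and A. Mainenti, \emph{$p$-K\"ahler structures on fibrations and reductive Lie groups}, arXiv:2601.21849.

\bibitem{FM} A. Fino and A. Mainenti, \emph{A note on $p$-K\"ahler structures on compact quotients of Lie groups}, arXiv:2310.16726.

\bibitem{Gau} P. Gauduchon, \emph{Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 18 (1991), 563--629.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

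\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{HK} R. Harvey and A. W. Knapp, \emph{Positive $(p,p)$ forms, Wirtinger's inequality, and currents}, in: Value distribution theory, Part A, Dekker, 1974, 43--62.

\bibitem{JY} J. Jost and S.-T. Yau, \emph{A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta Math. 170 (1993), 221--254.

\bibitem{Kap} M. Kapovich, \emph{Dirichlet fundamental domains and complex-projective varieties}, arXiv:1201.3129.

\bibitem{Kato} Ma. Kato, \emph{On odd dimensional complex analytic Kleinian groups}, arXiv:1707.09104.

\bibitem{MM} A. Mainenti and A. Moroianu, \emph{Special structures on almost abelian solvmanifolds}, arXiv:2606.09583.

\bibitem{Mich} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982), 261--295.

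\bibitem{Nori} M. V. Nori, \emph{The Schottky groups in higher dimensions}, Contemp. Math. 58, Part I, Amer. Math. Soc., 1986, 195--197.

\bibitem{PP} D. Panov and A. Petrunin, \emph{Telescopic actions}, Geom. Funct. Anal. 22 (2012), 1814--1831.

\bibitem{SV} J. Seade and A. Verjovsky, \emph{Higher dimensional complex Kleinian groups}, Math. Ann. 322 (2002), 279--300.

\bibitem{ST} T. Sferruzza and N. Tardini, \emph{$p$-K\"ahler and balanced structures on nilmanifolds with nilpotent complex structures}, arXiv:2112.12418.

\bibitem{Taubes} C. H. Taubes, \emph{The existence of anti-self-dual conformal structures}, J. Differential Geom. 36 (1992), 163--253.

\bibitem{Tits} J. Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. 37 (1962/63), 111--120.

\bibitem{Ver} M. Verbitsky, \emph{Rational curves and special metrics on twistor spaces}, Geom. Topol. 18 (2014), 897--909.

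\bibitem{Vin} E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), 31--75.

\bibitem{Wang} H.-C. Wang, \emph{Closed manifolds with homogeneous complex structure}, Amer. J. Math. 76 (1954), 1--32.

\end{thebibliography}

\end{document}
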